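\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sha}{\operatorname{Sha}}

\begin{document}

\title[Rational points on K3 surfaces in characteristic 2]{On the density of rational points on K3 surfaces with finite automorphism group and no elliptic fibrations in characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bogomolov and Tschinkel proved that rational points are potentially dense on a K3 surface over a number field if it is elliptic or has infinitely many automorphisms. For Picard number at least $3$ this leaves eight N\'eron--Severi lattices, six of rank $3$ and two of rank $4$. We prove that, over any field of characteristic $2$ not algebraic over $\FF_2$, potential density holds for \emph{all} surfaces of five of these eight types. It follows that in characteristic $2$ rational points are potentially dense on every K3 surface of Picard number at least $4$. The same holds for infinitely many $18$-dimensional families of K3 surfaces with finite automorphism group and no elliptic fibration. The proof uses the wild ramification of double planes to dominate these surfaces by an elliptic surface of positive Mordell--Weil rank over a curve of genus at most one.
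\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a K3 surface over a field $K$. Its rational points are \emph{potentially dense} if $X(K')$ is Zariski dense for some finite extension $K'$ of $K$. This is expected for every K3 surface over a number field. Bogomolov and Tschinkel \cite{BT} proved it when $X$ has an elliptic fibration or an infinite automorphism group. (Fibrations, automorphisms, the lattice $\NS(X)$ and its rank $\rho$ always refer to $X$ over an algebraic closure.)

By the work of Pyatetskii-Shapiro and Shafarevich \cite{PS}, Nikulin \cite{Nik3} and Vinberg \cite{Vin}, the surfaces with $\rho\geq3$ which escape that theorem belong to eight families. Their lattices are called $S_1,\dots,S_6$ in rank $3$ and $L(24)$, $L(27)$ in rank $4$. Roulleau \cite{Rou} found their projective models: types $S_2$ and $S_3$ are quartics, and the other six are double planes. With no fibration and only finitely many automorphisms, there is no evident way to produce new rational points from old ones. The same difficulty occurs in Picard number one. There, van Luijk \cite{vL} gave examples with infinitely many rational points, and Hassett and Tschinkel \cite{HT} gave examples with dense rational points over complex function fields; see \cite{Gong} for a recent discussion. The classification of K3 surfaces with finite automorphism group in positive characteristic is studied in \cite{Vla}.

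In this paper we show that five of the eight exceptions, including both exceptions of rank $4$, disappear in characteristic $2$.

\begin{thm}\label{thm:main}
Let $K$ be a field of characteristic $2$ which is not algebraic over $\FF_2$, for instance a global function field, and let $X$ be a K3 surface over $K$.
\begin{itemize}
\item If $\rho\geq4$, the rational points of $X$ are potentially dense.
\item If $\rho=3$, the same holds, except possibly when $\NS(X)$ is isometric to $S_1$, $S_2$ or $S_3$.
\end{itemize}
\end{thm}

No generality assumption is made on $X$, and the extension $K'/K$ is allowed to be inseparable. Theorem \ref{thm:main} follows from the next criterion.

\begin{thm}\label{thm:criterion}
Let $K$ and $X$ be as in Theorem \ref{thm:main}. The rational points of $X$ are potentially dense in each of the following cases:
\begin{enumerate}
\item[i)] $X$ has a genus one fibration;
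\item[ii)] $\Aut(X)$ is infinite;
\item[iii)] there are classes $H,D\in\NS(X)$ such that $H^2=2$ and $HD$ is odd.
\end{enumerate}
\end{thm}

Cases i) and ii) are obtained by adapting the method of \cite{BT} to characteristic $2$. The new case is iii). Besides the types $S_4,S_5,S_6,L(24),L(27)$, it applies to the lattices
\[
M_m=\begin{pmatrix}2&m\\ m&-2\end{pmatrix},\qquad m\geq1\text{ odd}.
\]
These represent $-2$ but not $0$, so the corresponding surfaces have a finite automorphism group and no genus one fibration. We know of no earlier result, in any characteristic, which proves potential density for all K3 surfaces with a given lattice outside the range of \cite{BT}. The geometric statement behind iii) is:

\begin{thm}\label{thm:geometric}
Let $X$ be a K3 surface with no genus one fibration over an algebraically closed field of characteristic $2$. Suppose that there are $H,D\in\NS(X)$ with $H^2=2$ and $HD$ odd. Then there exist a curve $T$ of genus at most $1$, an elliptic surface $Y\to T$ with a section and infinite Mordell--Weil group, and a surjective morphism $Y\to X$.
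\end{thm}

The starting point is classical: the tangent lines to the branch sextic of a double plane pull back to curves of geometric genus one. In characteristic different from $2$ these curves are parametrized by the sextic itself, which has genus $10$, and this is of no use for potential density. In characteristic $2$ the cover is wildly ramified over a \emph{cubic}, and the parameter curve has genus at most one. The class $D$ gives a section of the resulting elliptic surface. We obtain a section of infinite order from an inequality which does not require knowing the singular fibres, and which therefore applies to every member of the family.

The families in question do exist in characteristic $2$, with the usual number of moduli:

\begin{prop}\label{prop:existence}
Let $M$ be an even lattice of signature $(1,r-1)$ with $r\leq5$. There is a family of ordinary K3 surfaces in characteristic $2$, with $20-r$ moduli, whose geometric generic member has N\'eron--Severi lattice $M$.
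\end{prop}

Our method does not treat the lattices $S_1,S_2,S_3$, and it gives nothing over number fields or in odd characteristic.

Section \ref{sec:prelim} gathers the tools we use. Theorem \ref{thm:geometric} is proved in Section \ref{sec:double}, Theorem \ref{thm:criterion} in Section \ref{sec:BT}, Theorem \ref{thm:main} in Section \ref{sec:compact} and Proposition \ref{prop:existence} in Section \ref{sec:existence}. The Appendix lists the five lattices with suitable classes $H$ and $D$.

\section{Preliminaries}\label{sec:prelim}

We work over an algebraically closed field $k$ of characteristic $2$. In statements about rational points, $k$ is the algebraic closure of a field $K$ as in Theorem \ref{thm:main}.

\subsection{On potential density}

A variety over $k$ has a model over a finite extension of $K$, and two models become isomorphic over a further finite extension. So it makes sense to say that a variety over $k$ is potentially dense. This property passes to the target of a dominant rational map, separable or not.

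A curve of genus at most $1$ is potentially dense. Indeed $k$ is not the algebraic closure of a finite field, so every elliptic curve over $k$ has a point of infinite order \cite[Theorem 10.1]{FJ}.

\begin{lem}\label{lem:sections}
Let $T$ be a smooth projective curve of genus at most $1$, and let $Y\to T$ be a surface whose generic fibre is an elliptic curve having a $k(T)$-point $P$ of infinite order. Then $Y$ is potentially dense.
\end{lem}

\begin{proof}
Choose a finite extension $K'$ over which $Y\to T$, the origin and $P$ are defined, and such that $T(K')$ is infinite. The sections $nP$, $n\in\ZZ$, are infinitely many distinct curves, each with infinitely many $K'$-points.
\end{proof}

\subsection{K3 surfaces in characteristic 2}\label{subsec:facts}

Let $X$ be a K3 surface over $k$. We use the following known results.

\begin{enumerate}
\item[a)] The surface $X$ has a genus one fibration (elliptic or quasi-elliptic) if and only if $\NS(X)$ contains a non-zero class of square $0$; see \cite{PS}, \cite{RS} and \cite[Chapters 2 and 11]{Huy}. By Meyer's theorem this is the case when $\rho\geq5$.
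\item[b)] If $X$ is uniruled then $\rho=22$, because the second $\ell$-adic cohomology of a birationally ruled surface is spanned by divisors. Conversely, in characteristic $2$, if $\rho=22$ then $X$ is unirational (Rudakov and Shafarevich \cite{RS}).
\item[c)] Every non-zero effective divisor on $X$ is linearly equivalent to a sum of rational curves (Bogomolov and Mumford; see \cite{BHT} or \cite{LL} for arbitrary characteristic). In particular rational curves generate $\NS(X)$.
\item[d)] If $\rho<22$, the formal Brauer group of $X$ has finite height. This is a consequence of the Tate conjecture, proved in characteristic $2$ in \cite{KMP} and \cite{IIK}.
\item[e)] If $X$ has finite height, the Chern class map $\NS(X)\otimes k\to H^1(X,\Omega^1_X)$ is injective. By the deformation theory of \cite{Del}, the locus where a primitive sublattice of rank $r$ of $\NS(X)$ deforms is then formally smooth over $W(k)$, of relative dimension $20-r$. See \cite[Section 10]{GK} and \cite[Section 4]{LM}.
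\end{enumerate}

\section{Double planes in characteristic 2}\label{sec:double}

In this section we prove Theorem \ref{thm:geometric}, whose hypotheses we keep. By a), the lattice $\NS(X)$ does not represent $0$ and $\rho\leq4$. Applying a sign and an element of the Weyl group to the pair $(H,D)$, we may suppose that $H$ is nef. It is then ample, since a $(-2)$-class $R$ with $HR=0$ would give $(H-R)^2=0$. The class
\begin{equation}\label{eq:delta0}
\delta_0=2D-(HD)H\in H^{\perp}
\end{equation}
is non-zero, because $\delta_0^2=4D^2-2(HD)^2\equiv2 \pmod 4$.

\subsection{The double cover and its split lines}

\begin{lem}\label{lem:model}
The system $|H|$ defines a finite morphism $\pi:X\to\PP^2$ of degree $2$, and $X$ has an equation
\begin{equation}\label{eq:X}
w^2+g(x_0,x_1,x_2)\,w+f(x_0,x_1,x_2)=0
\end{equation}
in the total space of $\OO(3)$, where $f$ is a sextic form and $g$ is a non-zero cubic form. For a line $L$, the curve $\pi^*L$ is either integral, or the sum $A_L+A'_L$ of two $(-2)$-curves with $HA_L=HA'_L=1$ and $A_LA'_L=3$. The second case occurs for at most three lines.
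\end{lem}

We call the lines of the second kind \emph{split}.

\begin{proof}
Since $H$ is ample with $H^2=2$, a non-integral member of $|H|$ is a sum $A+A'$ of two integral curves of degree $1$. The Hodge index theorem gives $A^2\leq0$, and $A^2\neq0$, so $A^2=A'^2=-2$ and $AA'=3$. The class $A-A'$ lies in $H^\perp$ and has square $-10$. If $B+B'$ is another non-integral member, it has no component in common with the first, and $BA+BA'=1$. Hence
\begin{equation}\label{eq:pm1}
(A-A')B=\pm1,\qquad (A-A')(B-B')=\pm2 .
\end{equation}
Four non-integral members would thus give four classes in $H^{\perp}$ with a strictly diagonally dominant Gram matrix. This is impossible, as $H^\perp$ has rank at most $3$.

By Riemann--Roch $\dim|H|\geq2$, so the general member $C$ is integral. From $\OO_C(H)=\omega_C$ we get $h^0(H)=3$. The rational map $X\dashrightarrow\PP^2$ is dominant, since otherwise $C$ would be reducible. Its degree is at most $H^2=2$, with equality only if there are no base points, and it is not $1$ because $X$ is not rational. So $\pi$ is a morphism of degree $2$, and it is finite since $H$ is ample.

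The quotient $\pi_*\OO_X/\OO_{\PP^2}$ is a line bundle, and extensions of line bundles on $\PP^2$ split. From $h^0(\OO_X)=1$ and $\chi(\OO_X)=2$ we get $\pi_*\OO_X=\OO\oplus\OO(-3)$, whence \eqref{eq:X}. If $g$ were zero, $\pi$ would be purely inseparable and we would have $2D=\pi^*\pi_*D=(HD)H$, contrary to $\delta_0\neq0$.
\end{proof}

\subsection{A family of genus one curves over a base of genus at most one}

Let $E$ be an irreducible component of the cubic $\{g=0\}$, with its reduced structure, and let $R\subset X$ be its reduced preimage. Along $R$ we have $w^2=f$. So $R$ is irreducible, and the extension $k(R)/k(E)$ is trivial or purely inseparable. Therefore $R$ has the same geometric genus as $E$, which is at most $1$.

Consider the three sections
\[
s_i=w\,\frac{\partial g}{\partial x_i}+\frac{\partial f}{\partial x_i}\in H^0(X,5H),\qquad i=0,1,2 .
\]

\begin{lem}\label{lem:lines}
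The sections $s_i$ have no common zero on $R$. For $p\in R$, the line $\Lambda_p=\{\sum s_i(p)x_i=0\}$ passes through $\pi(p)$, and the curve $\pi^*\Lambda_p$ is singular at $p$.
\end{lem}

\begin{proof}
Let $\Phi$ be the left side of \eqref{eq:X}. The hypersurface $\hat X=\{\Phi=0\}$ of $(\mathbb A^3\setminus0)\times\mathbb A^1$ is a $\mathbb G_m$-torsor over $X$, hence is smooth. We have $d\Phi=g\,dw+\sum s_i\,dx_i$ and $g(p)=0$, so the $s_i(p)$ do not all vanish. Euler's identity gives $\sum x_is_i=3wg+6f=wg$, which vanishes at $p$. Finally, the differential of the linear form $\sum s_i(p)x_i$ equals $d\Phi_p$, so it is zero on the tangent space of $\hat X$ at $p$.
\end{proof}

Let $T$ be a smooth projective curve whose function field is a finite purely inseparable extension of $k(R)$, to be fixed below. Its genus is at most $1$. Let $\xi:T\to R\subset X$ be the natural map and put
\[
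h=\deg\xi^*H>0,\qquad \Lambda_t=\Lambda_{\xi(t)},\qquad C_t=\pi^*\Lambda_t .
\]
By Lemma \ref{lem:lines}, the map $t\mapsto\Lambda_t$ to the dual plane is given by a base point free linear system of degree $5h$. In particular it is not constant. The incidence surface
\[
Y_0=\{(t,y)\in T\times X\ |\ \pi(y)\in\Lambda_t\}
\]
is a divisor in $T\times X$, flat over $T$, with fibres the reduced curves $C_t$. All but finitely many of these are integral by Lemma \ref{lem:model}, so $Y_0$ is integral. The projection $Y_0\to X$ is surjective, of degree $5h$.

The geometric generic fibre of $Y_0\to T$ is integral, singular and of arithmetic genus $2$. It is not rational, for otherwise $X$ would be uniruled and $\rho=22$ by b). So it has geometric genus $1$. Over the perfect closure of $k(T)$ the normalization of the generic fibre is smooth, and this already holds over a finite subextension. We fix $T$ so that it holds over $k(T)$.

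Let $Y\to Y_0$ be a resolution which is an isomorphism over the regular locus. We obtain a fibration $Y\to T$ whose generic fibre $Y_\eta$ is a smooth curve of genus one, and a morphism
\[
\varphi:Y\to X\quad\text{of degree }5h .
\]
The surface $Y_0$ is regular at the smooth points of its fibres. Hence a fibre $Y_t$ consists of the strict transforms of the components of $C_t$, each with multiplicity one, and of curves contracted by $\varphi$.

For $N\in\NS(X)$, the bundle $\varphi^*N$ has degree $HN$ on $Y_\eta$. The class $D-\frac{HD-1}{2}H$ therefore gives a line bundle of degree $1$ on $Y_\eta$. By Riemann--Roch, $Y_\eta$ has a rational point, so it is an elliptic curve with
\begin{equation}\label{eq:MW}
Y_\eta(k(T))\simeq\Pic^0(Y_\eta).
\end{equation}

\subsection{A section of infinite order}

Each class $\delta\in H^\perp$ defines an element $\varphi^*\delta|_{Y_\eta}$ of the group \eqref{eq:MW}. Note that $(\delta A_L)^2=(\delta A'_L)^2$ for a split line $L$.

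\begin{prop}\label{prop:inequality}
Let $\delta\in H^\perp$. If $\varphi^*\delta|_{Y_\eta}$ has finite order, then
\[
-10\,\delta^2\leq\sum_{L\text{ split}}(\delta A_L)^2 .
\]
\end{prop}

\begin{proof}
By hypothesis, $\varphi^*\delta$ is numerically equivalent to a $\QQ$-divisor $V=\sum_tV_t$, where $V_t$ is supported on $Y_t$. Thus
\begin{equation}\label{eq:sum}
5h\,\delta^2=(\varphi^*\delta)^2=\sum_tV_t\cdot\varphi^*\delta .
\end{equation}
If $\Lambda_t$ is not split, then $\varphi^*\delta$ has degree zero on each component of $Y_t$, and $t$ does not contribute.

Suppose that $\Lambda_t=L$ is split. Choose coordinates with $L=\{x_0=0\}$, and a local parameter $\tau$ of $T$ at $t$. Near $t$ the moving line has an equation
\begin{equation}\label{eq:mu}
x_0+\tau^{\mu_t}\bigl(b_1(\tau)x_1+b_2(\tau)x_2\bigr)=0,
\end{equation}
with $\mu_t\geq1$ and $(b_1(0),b_2(0))\neq(0,0)$. We claim that
\begin{equation}\label{eq:local}
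-V_t\cdot\varphi^*\delta\leq\tfrac12\,\mu_t\,(\delta A_L)^2 .
\end{equation}

Write $\pi^*L=A+A'$, the labels being chosen so that $a=\delta A\geq0$. Let $\tilde A,\tilde A'\subset Y_t$ be the strict transforms. Subtract from $V_t$ a multiple of the fibre so as to get a divisor $W$ in which $\tilde A'$ has coefficient $0$. For each component $\Gamma$ of $Y_t$ we have $W\Gamma=\varphi^*\delta\cdot\Gamma$. This number is $a$ for $\Gamma=\tilde A$, it is $-a$ for $\Gamma=\tilde A'$, and it is $0$ otherwise. If $v$ is the coefficient of $\tilde A$ in $W$, then
\[
V_t\cdot\varphi^*\delta=W\cdot\varphi^*\delta=av .
\]

All the coefficients of $W$ are non-positive. Indeed, write $W=W^+-W^-$ with $W^\pm$ effective and without common components. Since $W^+$ does not contain $\tilde A'$, we have $0\leq WW^+\leq(W^+)^2$, and Zariski's lemma gives $W^+=0$.

Now consider the effective divisor $\varphi^*A$. Its horizontal part is a section $Z$, because $HA=1$. Let $U$ be its part supported on $Y_t$. The curve $\tilde A'$ has coefficient $0$ in $U$. The curve $\tilde A$ has coefficient $\mu_t$: this follows from \eqref{eq:mu}, since $x_0$ is an equation of $A$ at its generic point and $\tau$ is a uniformizer along $\tilde A$. Hence $WU=a\mu_t$, while $WZ\leq0$ by the previous paragraph. As $\varphi_*W=vA$, the projection formula gives
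\[
-2v=W\cdot\varphi^*A=WZ+WU\leq a\mu_t .
\]
Multiplying by $a/2$ proves \eqref{eq:local}.

Next we show that, for each split line $L=\{x_0=0\}$,
\begin{equation}\label{eq:global}
\sum_{t\,:\,\Lambda_t=L}\mu_t\leq h .
\end{equation}
The preimage of $L$ has two components and that of $E$ is irreducible, so $E\neq L$. Thus $\xi^*x_0$ is a non-zero section of the bundle $\xi^*H$, which has degree $h$. By Lemma \ref{lem:lines} the moving point $\pi\circ\xi$ lies on the moving line. So \eqref{eq:mu} shows that $\xi^*x_0$ vanishes to order at least $\mu_t$ at each $t$ with $\Lambda_t=L$. This gives \eqref{eq:global}.

Combining \eqref{eq:sum}, \eqref{eq:local} and \eqref{eq:global}, we get $-5h\,\delta^2\leq\frac h2\sum_L(\delta A_L)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geometric}]
It remains to find $\delta\in H^\perp$ which violates the inequality of Proposition \ref{prop:inequality}. If there is no split line, take the class $\delta_0$ of \eqref{eq:delta0}; it has negative square by the Hodge index theorem. Otherwise take $\delta=A_L-A'_L$ for one split line $L$. Then $-10\,\delta^2=100$ and $\delta A_L=-5$. There are at most two other split lines, so by \eqref{eq:pm1} the right side is at most $25+1+1$.
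\end{proof}

\begin{rem}
The cubic $\{g=0\}$ may be singular, reducible or non-reduced. If it is not smooth, then $T=\PP^1$, and the sections of $Y$ give infinitely many rational curves on $X$ which are defined over one finite extension of its field of definition.
\end{rem}

\section{Surfaces with a fibration or with infinitely many automorphisms}\label{sec:BT}

The strategy of this section is that of Bogomolov and Tschinkel \cite{BT}; see also \cite{Has}. We give the proofs because wild ramification and inseparability have to be allowed.

\subsection{Infinite automorphism groups}

\begin{prop}\label{prop:aut}
A K3 surface $X$ over $k$ with infinite automorphism group is potentially dense.
\end{prop}

\begin{proof}
The automorphisms which fix an ample class form a finite group \cite[Chapter 5]{Huy}. So the image of $\Aut(X)$ in $GL(\NS(X))$ is infinite, and it contains an element $\gamma^*$ of infinite order. By c), some rational curve has an infinite orbit under $\gamma$. Over a finite extension of $K$, the automorphism $\gamma$ is defined and that curve has infinitely many rational points. The same then holds for all the curves of the orbit.
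\end{proof}

\subsection{Genus one fibrations}

\begin{prop}\label{prop:elliptic}
A K3 surface $X$ over $k$ with a genus one fibration is potentially dense.
\end{prop}

\begin{proof}
By b) we may suppose $\rho<22$. Then $X$ is not uniruled, so the fibration $X\to\PP^1$ is elliptic. Let $F=k(\PP^1)$, let $J$ be the Jacobian of the generic fibre, and let $\Sha\subset H^1(F,J)$ be the group of everywhere locally trivial classes. We use the following standard facts \cite[Chapter 5]{CD}, \cite[Chapter 11]{Huy}.
\begin{itemize}
\item The fibration has no multiple fibres, so its generic fibre defines a class $\alpha\in\Sha$, of some finite order $n$.
\item For every $\beta\in\Sha$, the relatively minimal model $X_\beta$ of the corresponding torsor is a K3 surface of Picard number $\rho$.
\item One has $\Sha\simeq\operatorname{Br}(X_0)$. Hence $\Sha[\ell]\simeq(\ZZ/\ell\ZZ)^{22-\rho}\neq0$ for each odd prime $\ell$.
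\end{itemize}
The \emph{genus} of a connected finite \'etale $F$-scheme will mean the genus of the corresponding smooth projective curve.

\smallskip
\emph{Step 1.} We show that either $X$ is potentially dense, or the following holds for all large primes $\ell$:
\begin{itemize}
\item[$(*)$] every component of $J[\ell]\setminus\{0\}$ has genus at least $2$; the Galois module $J[\ell]$ is semisimple; and $H^1(G_N,N)=0$ for each simple summand $N$, where $G_N$ is the image of the Galois group in $GL(N)$.
\end{itemize}

Suppose that the $j$-invariant of $J$ is not constant. Then each component of $J[\ell]\setminus\{0\}$ dominates the modular curve $X_1(\ell)$, whose genus is at least $2$ for $\ell\geq13$. By Igusa's theorem \cite{Igu}, the Galois group acts on $J[\ell]$ through the whole of $SL_2(\FF_\ell)$ for large $\ell$. This action is irreducible and contains $-1$, so $(*)$ holds.

Suppose that $j$ is constant. Then $J$ is the twist of an elliptic curve $E_0$ over $k$ by a Galois cover $B\to\PP^1$ with group $G\subset\Aut(E_0)$, of order dividing $24$. For $\sigma\neq1$ in $G$, the endomorphism $1-\sigma$ has degree at most $4$. So for $\ell>3$ the group $G$ acts freely on $E_0[\ell]\setminus\{0\}$, and all components of $J[\ell]\setminus\{0\}$ have the genus of $B$. If this genus is at least $2$, then $(*)$ holds, as $\ell$ does not divide $|G|$.

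If $B$ has genus at most $1$, the pull-back of $\alpha$ to $B$ is an $n$-torsion class of $H^1(B,E_0)$. It comes from
\[
H^1_{\rm fppf}(B,E_0[n])=\operatorname{Hom}(E_0[n]^\vee,\Pic^0_B),
\]
see \cite[III.4]{Mil}. This group is zero if $B=\PP^1$. If $B$ is elliptic, it is killed by pull-back under $[n]:B\to B$. In both cases $X$ is dominated by $B\times E_0$, hence is potentially dense.

\smallskip
\emph{Step 2.} Assume $(*)$. Take $\ell$ odd, prime to $n$, and prime to the orders of the component groups of the N\'eron model of $J$. Choose $\beta\in\Sha$ of order $\ell$. By c), the K3 surface $X_{\alpha+\beta}$ contains a rational curve which is not in a fibre. Its function field $F'$ is a finite extension of $F$, rational over $k$, which splits $\alpha+\beta$. So $F'$ splits both $\alpha$ and $\beta$. If $J(F')$ has an element of infinite order, Lemma \ref{lem:sections} applies to the base change of $X$ to $F'$, and we are done.

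Suppose instead that $J(F')$ is a torsion group. By L\"uroth's theorem and $(*)$, it has no element of order $\ell$, so it is $\ell$-divisible. Lift $\beta$ to a class $b\in H^1(F,J[\ell])$. The Kummer sequence over $F'$ shows that $b$ vanishes over $F'$. It also vanishes over each completion $F_v$, because $\beta$ does and because $J(F_v)$ is $\ell$-divisible by the choice of $\ell$.

Let $N$ be a simple summand of $J[\ell]$ in which the component $b_N$ of $b$ is non-zero, and let $Q$ be the corresponding $N$-torsor over $F$. The translations in the image of the Galois group acting on $Q$ form a submodule of $N$. It is non-zero, since otherwise $b_N$ would come from $H^1(G_N,N)=0$. So it is all of $N$, and $Q$ is connected.

Over each completion, $Q$ is isomorphic to $N$. These two finite \'etale $F$-schemes thus have the same degree and the same local discriminants. The Riemann--Hurwitz formula gives
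\[
2g(Q)-2=-2+\sum_{N_i}\bigl(2g(N_i)-2\bigr)\geq0,
\]
where $N_i$ runs through the components of $N\setminus\{0\}$. But $Q$ has an $F'$-point, so $g(Q)=0$ by L\"uroth's theorem. This contradiction ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Cases i) and ii) are Propositions \ref{prop:elliptic} and \ref{prop:aut}. In case iii) we may therefore suppose that $X$ has no genus one fibration. We then apply Theorem \ref{thm:geometric} and Lemma \ref{lem:sections}.
\end{proof}

\section{Ranks 3 and 4 and compact cases}\label{sec:compact}

An even hyperbolic lattice is \emph{$2$-reflective} if the reflections in its $(-2)$-classes generate a subgroup of finite index of its isometry group. The following is the specialization argument of Lieblich and Maulik \cite{LM}.

\begin{lem}\label{lem:lift}
Let $X$ be a K3 surface over $k$ with $\rho<22$. If $\Aut(X)$ is finite, then $\NS(X)$ is $2$-reflective.
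\end{lem}

\begin{proof}
By d) and e), the surface $X$ lifts to a projective K3 surface over $W(k)$ together with all its line bundles. Let $X'$ be the geometric generic fibre. Specialization identifies $\NS(X')$ with $\NS(X)$. It also identifies the two ample cones, since both are the Weyl chamber containing a given relatively ample class. By the theorem of Matsusaka and Mumford \cite{MM}, every automorphism of $X'$ specializes to an automorphism of $X$ with the same action on $\NS(X)$. So $\Aut(X')$ has finite image in $O(\NS(X))$. By the Torelli theorem in characteristic zero \cite{PS}, the lattice is $2$-reflective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\rho\geq3$. By Theorem \ref{thm:criterion} i) and ii), we may suppose that $X$ has no genus one fibration and that $\Aut(X)$ is finite. By a) and Lemma \ref{lem:lift}, $\NS(X)$ is then a $2$-reflective lattice of rank $3$ or $4$ which does not represent $0$. According to \cite{Nik3} and \cite{Vin}, it is one of $S_1,\dots,S_6$ if $\rho=3$, and one of $L(24),L(27)$ if $\rho=4$. The table in the Appendix shows that $S_4,S_5,S_6,L(24)$ and $L(27)$ satisfy condition iii) of Theorem \ref{thm:criterion}.
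\end{proof}

\begin{rem}
Condition iii) fails for the three remaining lattices. In $S_1=\langle6\rangle\oplus\langle-2\rangle^2$ all intersection numbers are even. The lattices $S_2=\langle36\rangle\oplus A_2(-1)$ and $S_3=\langle12\rangle\oplus A_2(-1)$ do not represent $2$, as one sees modulo $3$.
\end{rem}

\section{Constructions of surfaces}\label{sec:existence}

\begin{proof}[Proof of Proposition \ref{prop:existence}]
Let $X_0$ be the elliptic surface over $\overline{\FF}_2$ with equation
\[
y^2+txy=x^3+t^5+t^7 .
\]
Its discriminant is $t^{11}(1+t)^2$. It is a K3 surface with a section, with fibres of type $II^*$ at $t=0,\infty$ and of type $I_2$ at $t=1$. The Frobenius acts on $H^2(X_0,\OO_{X_0})$ through the coefficient of $txy$, so $X_0$ is ordinary.

The lattice $\NS(X_0)$ contains the unimodular lattice $U\oplus E_8(-1)$, in which $M$ embeds primitively by \cite[Theorem 1.12.4]{Nik1}. After applying a sign and an element of the Weyl group, $M$ contains a primitive big and nef class.

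By e), the locus where $M$ deforms in characteristic $2$ is the formal spectrum of $\overline{\FF}_2[[t_1,\dots,t_{20-r}]]$. The formal family is algebraizable, because the moduli stack of quasi-polarized K3 surfaces is algebraic; see \cite{IIK}. Its generic fibre $X$ is an ordinary K3 surface over the fraction field. The geometric N\'eron--Severi lattice $N$ of $X$ satisfies $M\subset N\subset\NS(X_0)$.

The Kodaira--Spencer classes of the derivations $\partial/\partial t_i$ are linearly independent in $H^1(X,T_X)$, since this is so at the closed point. The Picard scheme of $X$ is \'etale, so the classes of $N$ are defined over a separable extension, to which these derivations extend. Hence the Kodaira--Spencer classes are orthogonal to $c_1(N)$ for the perfect pairing between $H^1(T_X)$ and $H^1(\Omega^1_X)$. These spaces have dimension $20$, so e) shows that $N$ has rank at most $r$. As $M$ is primitive in $\NS(X_0)$, we conclude that $N=M$.
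\end{proof}

In particular Theorem \ref{thm:criterion} applies to the generic members of the $16$-dimensional families of types $L(24),L(27)$, of the $17$-dimensional families of types $S_4,S_5,S_6$, and of the $18$-dimensional families with lattices $M_m$.

\section{Appendix}

The Gram matrices below are those of \cite{Rou}. The classes $H$ and $D$ are given by their coordinates in the corresponding bases, and $H^2=2$ in each case.

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.1}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & $\NS(X)$ & $H$ & $D$ & $HD$\\
\hline
$S_4$ & $\begin{pmatrix}2&1&2\\1&-2&1\\2&1&-2\end{pmatrix}$ & $(1,0,0)$ & $(0,1,0)$ & $1$\\
\hline
$S_5$ & $\begin{pmatrix}4&0&0\\0&-2&1\\0&1&-2\end{pmatrix}$ & $(1,-1,-1)$ & $(0,1,0)$ & $1$\\
\hline
$S_6$ & $\begin{pmatrix}2&2&3\\2&-2&1\\3&1&-2\end{pmatrix}$ & $(1,0,0)$ & $(0,0,1)$ & $3$\\
\hline
$L(24)$ & $\begin{pmatrix}2&1&1&1\\1&-2&0&0\\1&0&-2&0\\1&0&0&-2\end{pmatrix}$ & $(1,0,0,0)$ & $(0,1,0,0)$ & $1$\\
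\hline
$L(27)$ & $\begin{pmatrix}12&2&0&0\\2&-2&1&0\\0&1&-2&1\\0&0&1&-2\end{pmatrix}$ & $(1,-1,1,0)$ & $(0,0,0,1)$ & $1$\\
\hline
\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{BHT} F. Bogomolov, B. Hassett, Yu. Tschinkel, Constructing rational curves on K3 surfaces, Duke Math. J. 157 (2011).

\bibitem{BT} F. Bogomolov, Yu. Tschinkel, Density of rational points on elliptic K3 surfaces, Asian J. Math. 4 (2000).

\bibitem{CD} F. Cossec, I. Dolgachev, Enriques surfaces I, Progress in Math. 76, Birkh\"auser, 1989.

\bibitem{Del} P. Deligne, Rel\`evement des surfaces K3 en caract\'eristique nulle, in Surfaces alg\'ebriques, Lecture Notes in Math. 868, Springer, 1981.

\bibitem{FJ} G. Frey, M. Jarden, Approximation theory and the rank of abelian varieties over large algebraic fields, Proc. London Math. Soc. 28 (1974).

\bibitem{GK} G. van der Geer, T. Katsura, On a stratification of the moduli of K3 surfaces, J. Eur. Math. Soc. 2 (2000).

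\bibitem{Gong} T. Gong, On potential density of rational points on hyperk\"ahler varieties, arXiv:2611.00311.

\bibitem{Has} B. Hassett, Potential density of rational points on algebraic varieties, in Higher dimensional varieties and rational points, Bolyai Soc. Math. Stud. 12, Springer, 2003.

\bibitem{HT} B. Hassett, Yu. Tschinkel, Potential density of rational points for K3 surfaces over function fields, Amer. J. Math. 130 (2008).

\bibitem{Huy} D. Huybrechts, Lectures on K3 surfaces, Cambridge University Press, 2016.

\bibitem{Igu} J. Igusa, Fibre systems of Jacobian varieties III, Amer. J. Math. 81 (1959).

\bibitem{IIK} K. Ito, T. Ito, T. Koshikawa, CM liftings of K3 surfaces over finite fields and their applications to the Tate conjecture, Forum Math. Sigma 9 (2021).

\bibitem{KMP} W. Kim, K. Madapusi Pera, 2-adic integral canonical models, Forum Math. Sigma 4 (2016).

\bibitem{LL} J. Li, C. Liedtke, Rational curves on K3 surfaces, Invent. Math. 188 (2012).

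\bibitem{LM} M. Lieblich, D. Maulik, A note on the cone conjecture for K3 surfaces in positive characteristic, Math. Res. Lett. 25 (2018).

\bibitem{vL} R. van Luijk, K3 surfaces with Picard number one and infinitely many rational points, Algebra Number Theory 1 (2007).

\bibitem{MM} T. Matsusaka, D. Mumford, Two fundamental theorems on deformations of polarized varieties, Amer. J. Math. 86 (1964).

\bibitem{Mil} J. S. Milne, \'Etale cohomology, Princeton University Press, 1980.

\bibitem{Nik1} V. Nikulin, Integral symmetric bilinear forms and some of their applications, Math. USSR Izv. 14 (1980).

\bibitem{Nik3} V. Nikulin, K3 surfaces with a finite group of automorphisms and a Picard group of rank three, Trudy Mat. Inst. Steklov 165 (1984).

\bibitem{PS} I. Pyatetskii-Shapiro, I. Shafarevich, A Torelli theorem for algebraic surfaces of type K3, Izv. Akad. Nauk SSSR Ser. Mat. 35 (1971).

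\bibitem{Rou} X. Roulleau, On the geometry of K3 surfaces with finite automorphism group and no elliptic fibrations, arXiv preprint, September 2019.

\bibitem{RS} A. Rudakov, I. Shafarevich, Supersingular K3 surfaces over fields of characteristic 2, Izv. Akad. Nauk SSSR Ser. Mat. 42 (1978).

\bibitem{Vin} E. Vinberg, Classification of 2-reflective hyperbolic lattices of rank 4, Trans. Moscow Math. Soc. 68 (2007).

\bibitem{Vla} A. Vlachos, K3 surfaces with finite automorphism group in positive characteristic, arXiv:2610.35899.

\end{thebibliography}

\end{document}
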